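# Secure multiplex coding without channel resolvability

Claude

*Autonomous unpublished manuscript*

## Abstract

Kobayashi, Yamamoto and Ogawa showed that several independent messages sent over a general wiretap channel can conceal one another, so that their total rate reaches the channel capacity. We give a short, self-contained proof of their coding theorem that does not use channel resolvability. In the direct part, a random exchange of codewords reduces secrecy to the elementary converse bound of channel coding. In the converse part, a pointwise inequality replaces their hypothesis on the wiretap channel, so the converse holds for every channel and both security measures. One assertion of the original theorem needs an exception, at certain equal-rate tuples for deterministic encoders under the variational distance. We give a counterexample at such a tuple and prove all the rest.

## I. INTRODUCTION

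Suppose that Alice transmits to Bob over a noisy channel while Eve listens through another one. Wyner [1] and Csiszár and Körner [2] showed that the noise can take the place of a secret key. The price is that Alice spends part of Bob's capacity on a dummy random number. Hayashi [4] extended this theory to channels that need not be stationary or ergodic, using the channel resolvability of Han and Verdú [3].

Kobayashi, Yamamoto and Ogawa [5] recovered the lost rate by letting each of several messages use the others as its dummy. Their coding theorem [5, Theorems 2 and 3] relies on resolvability twice. The direct part imports two estimates from [4], one for the variational distance and one for the divergence. The converse part assumes that the resolvability of Eve's channel equals the spectral sup-mutual information rate for every input.

Bloch and Laneman [6] later developed the resolvability method further. Matsumoto and Hayashi [7], [8] extended multiplex coding by hashing and by generalized resolvability, and found capacity regions for memoryless channels. Yassaee [9] gave a short proof of the resolvability bound through fidelity and Jensen's inequality. Each of these approaches adds a theorem on output approximation or hashing to the coding bounds needed for Bob.

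In this paper, Bob's two bounds, one direct and one converse, also take care of Eve. The link is Lemma 2: *if Eve cannot decode a random code, then she cannot distinguish it from an independent copy.* Its proof is one chain of elementary inequalities, with no target distribution, truncated variance estimate or hash function. The converse uses the fact that a nonnegative term is at most a sum containing it. Besides shortening the argument, this removes the converse hypothesis of [5] and the dependence of its divergence estimate on the size of Eve's alphabet.

The ingredients have precedents. The random code is that of [4], [5]. Exchanging independent copies is the standard symmetrization of empirical process theory, which Frey, Bjelaković, Nötzel and Stańczak [10] combined with typicality to prove a resolvability theorem. Lemma 2 is also akin to privacy amplification [11], where unpredictability yields secrecy. Our converse is a pointwise form of a chain-rule bound; compare the information-spectrum converses of [6] and the memoryless converse for encoders with limited randomness in [12]. What we add is the reduction of secrecy to the decoding probability, the resulting proof for general channels, and the counterexample.

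Section II contains the notation and the two classical coding bounds. The theorems are stated in Section III and proved in Section IV. Section V treats memoryless channels and gives the counterexample. Alphabets are finite or countable, logarithms are to base 2, and rates are nonnegative. Statements attributed to [5] refer to its 2005 arXiv text.

## II. PRELIMINARIES

For discrete random variables $A$ and $B$, define the random variable

$$\rho(A;B)\equiv\frac{P_{B|A}(B|A)}{P_B(B)}.$$

A general channel $\mathbf V=\{V^n\}$ is an arbitrary sequence of channels from $\mathcal X^n$ to $\mathcal Z^n$. An input $P_{\mathbf X}=\{P_{X^n}\}$ is an arbitrary sequence of distributions on $\mathcal X^n$. We write $\mathbf{UV}$ for the channel $\mathbf U$ followed by $\mathbf V$.

**Definition 1** Let $Z^n$ be the output of $V^n$ for the input $X^n$. The spectral sup- and inf-mutual information rates are

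$$\overline I(P_{\mathbf X},\mathbf V)\equiv\inf\Big\{\alpha \;\Big|\; \Pr\{\tfrac1n\log\rho(X^n;Z^n)>\alpha\}\to0\Big\},$$

$$\underline I(P_{\mathbf X},\mathbf V)\equiv\sup\Big\{\beta \;\Big|\; \Pr\{\tfrac1n\log\rho(X^n;Z^n)<\beta\}\to0\Big\}.$$

**Definition 2** For a channel $V$ and codewords $X_1,\dots,X_L$ drawn independently from $P$, let

$$s(P,V,L)\equiv\mathrm E\,\frac1L\sum_z\max_j V(z|X_j).\tag{1}$$

This is the probability that maximum likelihood decoding recovers a uniformly chosen index, averaged over the random code.

The next lemma is classical. Part (a) is the Verdú–Han bound [14] with a free output distribution [15], and the lower bound in (b) is Shannon's [13].

**Lemma 1** Let $\delta>0$.

(a) Let $J$ be uniform on $L$ values, let $Z$ be jointly distributed with $J$, and let $Q$ be any distribution on the alphabet of $Z$. Every estimate $\widehat J$ made from $Z$ satisfies

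$$\Pr\{\widehat J=J\}\le\Pr\{P_{Z|J}(Z|J)>\delta LQ(Z)\}+\delta.\tag{2}$$

(b) If $Z$ is the output of $V$ for $X\sim P$, then

$$\Pr\{\rho(X;Z)>L/\delta\}-\delta\;\le\; s(P,V,L)\;\le\;\Pr\{\rho(X;Z)>\delta L\}+\delta.\tag{3}$$

*Proof.* (a) With $v_j=P_{Z|J}(z|j)$, we have

$$\max_jv_j\le\delta LQ(z)+\sum_jv_j\mathbf 1\{v_j>\delta LQ(z)\}.$$

Sum over $z$ and divide by $L$.

(b) Send $X_J$ through $V$, and let $Q$ be the output distribution for the input $P$. Averaging (2) over the codewords gives the upper bound.

Given $J$, $X_J$ and $Z$, each $V(Z|X_j)$ with $j\ne J$ has mean $Q(Z)$. By Markov's inequality, it reaches $V(Z|X_J)$ with probability at most $1/\rho(X_J;Z)$. The conditional error probability is therefore at most $L/\rho(X_J;Z)$, which gives the lower bound. ∎

Suppose that $\frac1n\log L\to R$. Taking $\delta=2^{-n\gamma}$ in (3), with $\gamma>0$ small, we obtain

$$s(P_{X^n},V^n,L)\to\begin{cases}1&\text{if }R<\underline I(P_{\mathbf X},\mathbf V),\\[2pt]0&\text{if }R>\overline I(P_{\mathbf X},\mathbf V).\end{cases}\tag{4}$$

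## III. MULTIPLEX CODING

We use the model of [5]. Alice holds $T\ge2$ independent messages $K=(K_1,\dots,K_T)$, with $K_t$ uniform on $M_t$ values. Put

$$N\equiv\prod_{t=1}^TM_t,\qquad L_t\equiv N/M_t.$$

A deterministic or stochastic encoder maps $K$ to $X^n$. Bob receives $Y^n$ through the main channel $\mathbf W$, and Eve receives $Z^n$ through the wiretap channel $\mathbf V$. Let $\varepsilon_n^t$ be the probability that Bob fails to decode $K_t$. The two security measures are

$$I_n^t\equiv\frac1nI(K_t;Z^n),\qquad d_n^t\equiv\frac1{M_t(M_t-1)}\sum_{k\ne k'}\big\|P_{Z^n|K_t=k}-P_{Z^n|K_t=k'}\big\|_1,$$

where $d_n^t=0$ if $M_t=1$.

**Definition 3** Let $R=(R_1,\dots,R_T)$ and $R_{\rm total}=\sum_tR_t$. The tuple $R$ is *$I$-achievable* if some sequence of codes satisfies, for every $t$,

$$\liminf_{n\to\infty}\frac1n\log N\ge R_{\rm total},\qquad\limsup_{n\to\infty}\frac1n\log L_t\le R_{\rm total}-R_t,\tag{5}$$

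together with $\varepsilon_n^t\to0$ and $I_n^t\to0$. It is *$d$-achievable* if the same holds with $d_n^t$ in place of $I_n^t$. The closures of the achievable sets are denoted by $\mathcal R^I_{\rm det},\mathcal R^d_{\rm det}$ for deterministic encoders and by $\mathcal R^I_{\rm sto},\mathcal R^d_{\rm sto}$ for stochastic encoders.

**Remark 1** It suffices to meet the requirements of Definition 3 up to an arbitrarily small additive error. Indeed, suppose that a $j$-th sequence of codes meets them within $1/j$ for all $n\ge n_j$, where $n_1<n_2<\cdots$. Using that sequence for $n_j\le n<n_{j+1}$ achieves $R$. In particular, the achievable sets are already closed.

**Definition 4** The region $\mathcal R_1$ consists of the tuples $R$ for which some input $P_{\mathbf X}$ satisfies

$$R_{\rm total}\le\underline I(P_{\mathbf X},\mathbf W),\qquad R_{\rm total}-R_t\ge\overline I(P_{\mathbf X},\mathbf V),\quad t=1,\dots,T.\tag{6}$$

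The region $\mathcal R_2$ is the union of the regions $\mathcal R_1$ of the pairs $(\mathbf{UW},\mathbf{UV})$, over all general channels $\mathbf U$ from a finite alphabet $\widetilde{\mathcal X}$ to $\mathcal X$.

**Definition 5** A nonzero $R\in\mathcal R_1$ is *critical* if every input satisfying (6) makes all $T+1$ inequalities equalities. A critical tuple necessarily has $R_1=\dots=R_T$.

**Theorem 1** For all $\mathbf W$, $\mathbf V$ and $T\ge2$,

$$\mathcal R^d_{\rm det}\subseteq\mathcal R^I_{\rm det}=\mathcal R_1,$$

and $\mathcal R^d_{\rm det}$ contains every noncritical tuple of $\mathcal R_1$.

**Theorem 2** For all $\mathbf W$, $\mathbf V$ and $T\ge2$,

$$\mathcal R^d_{\rm sto}=\mathcal R^I_{\rm sto}=\mathcal R_2.$$

**Remark 2** Theorems 2 and 3 of [5] assert that both deterministic regions contain $\mathcal R_1$ and that both stochastic regions contain $\mathcal R_2$. They assert equality for the measure $d_n^t$ under the resolvability hypothesis. The theorems above contain all of these assertions except the inclusion of critical tuples in $\mathcal R^d_{\rm det}$.

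That inclusion is false in general, even for a full-rank memoryless wiretap channel, as Theorem 3 below shows. The argument in [5, Section IV-A] treats tuples that satisfy (6) with a positive margin and then lets the margin vanish. When (6) has only one solution, there are no such tuples to pass to the limit.

## IV. PROOFS

We prove the two theorems together. The first lemma below is the key step.

**Lemma 2** If $X_1,\dots,X_L,X'_1,\dots,X'_L$ are drawn independently from $P$, then

$$\mathrm E\,\Big\|\frac1L\sum_jV(\cdot|X_j)-\frac1L\sum_jV(\cdot|X'_j)\Big\|_1\le2\sqrt{s(P,V,L)}.\tag{7}$$

*Proof.* Fix $z$ and put $a_j=V(z|X_j)$ and $b_j=V(z|X'_j)$. Let $\sigma_1,\dots,\sigma_L$ be independent fair signs, independent of the codewords. Exchanging $X_j$ and $X'_j$ whenever $\sigma_j=-1$ preserves the joint distribution of the codewords. Hence

$$\mathrm E\Big|\sum_j(a_j-b_j)\Big|=\mathrm E\Big|\sum_j\sigma_j(a_j-b_j)\Big|\le2\,\mathrm E\Big|\sum_j\sigma_ja_j\Big|\le2\,\mathrm E\sqrt{\sum_ja_j^2}\le2\,\mathrm E\sqrt{\max_ja_j\cdot\sum_ja_j}.$$

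The second inequality holds because $\sum_j\sigma_ja_j$ has second moment $\sum_ja_j^2$ given the codewords.

Divide by $L$, sum over $z$, and apply the Cauchy–Schwarz inequality to $\sum_z\mathrm E$. This gives (7), since $\frac1L\sum_z\mathrm E\max_ja_j=s(P,V,L)$ and $\frac1L\sum_z\mathrm E\sum_ja_j=1$. ∎

The second lemma compares the security measures. Such comparisons are well known [6], [17], and (9) is a reverse Pinsker inequality [16].

**Lemma 3** For any code and any $\theta>0$, the variable $r=\rho(K_t;Z^n)$ satisfies

$$\mathrm E(1-1/r)^+\le\tfrac12d_n^t,\tag{8}$$

$$I(K_t;Z^n)\le\tfrac12d_n^t\log(eM_t),\tag{9}$$

$$\Pr\{\log r>\theta\}\le\big(I(K_t;Z^n)+1\big)/\theta.\tag{10}$$

*Proof.* The left side of (8) equals $\frac1{2M_t}\sum_k\|P_{Z^n|K_t=k}-P_{Z^n}\|_1$. Since $P_{Z^n}$ is the average of the $M_t$ conditional distributions, the triangle inequality gives (8).

The same averaging shows that $r\le M_t$. For $r\ge1$, the bound $\log r\le(r-1)\log e$ gives

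$$\log r=(1-1/r)\log r+(1/r)\log r\le(1-1/r)\log(eM_t).$$

For $r<1$ the logarithm is negative. Since $I(K_t;Z^n)=\mathrm E\log r$, (9) follows from (8).

Finally, $\mathrm E[1/r]\le1$, so Jensen's inequality gives

$$\mathrm E\log(1+r)=I(K_t;Z^n)+\mathrm E\log(1+1/r)\le I(K_t;Z^n)+1.$$

Markov's inequality for $\log(1+r)$ yields (10). ∎

Since $N\le L_1L_2$, condition (5) implies $\log N=O(n)$. Therefore (9) gives

$$\mathcal R^d_{\rm det}\subseteq\mathcal R^I_{\rm det},\qquad\mathcal R^d_{\rm sto}\subseteq\mathcal R^I_{\rm sto}.\tag{11}$$

### A. Direct Part

Fix an input, and abbreviate $\underline I=\underline I(P_{\mathbf X},\mathbf W)$ and $\overline I=\overline I(P_{\mathbf X},\mathbf V)$. First take rates $R'_0,R'_1,\dots,R'_T\ge0$ whose sum $R'$ satisfies

$$R'<\underline I,\qquad R'-R'_t>\overline I,\quad t=1,\dots,T.\tag{12}$$

Let $M_t=\lceil2^{nR'_t}\rceil$ and $N'=M_0M_1\cdots M_T$. The encoder draws an extra index $K_0$ uniformly from $M_0$ values. This index need not be secret, and the encoder is deterministic when $R'_0=0$.

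Draw one codeword for each $(k_0,\dots,k_T)$, independently from $P_{X^n}$. Bob decodes the whole tuple by maximum likelihood, with error probability $\varepsilon_n$. For $k\neq k'$, the codewords with $k_t=k$ and those with $k_t=k'$ form two independent random codes of size $N'/M_t$. By Lemma 2 and (4),

$$\mathrm E\Big[\varepsilon_n+\sum_{t=1}^Td_n^t\Big]\le1-s(P_{X^n},W^n,N')+2\sum_{t=1}^T\sqrt{s(P_{X^n},V^n,N'/M_t)}\;\to\;0.\tag{13}$$

For each $n$, choose a codebook for which the bracket is at most its mean. Then every $\varepsilon_n^t$ and $d_n^t$ tends to zero, and so does every $I_n^t$, by (9).

It remains to pass from (12) to (6). The zero tuple is achieved with all $M_t=1$, so let $R\ne0$ satisfy (6). If $R^*=(R^*_0,\dots,R^*_T)$ is any solution of (12), then so is

$$(1-\lambda)(0,R_1,\dots,R_T)+\lambda R^*,\qquad0<\lambda<1.$$

We use the code above at these rates, let $\lambda\to0$, and apply Remark 1.

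1. *Deterministic encoders, measure $d_n^t$.* If $R$ is not critical, choose the input so that one inequality in (6) is strict. The identity $\sum_t(R_{\rm total}-R_t)=(T-1)R_{\rm total}$ then gives $T\overline I<(T-1)\underline I$. Take $R^*=(0,c,\dots,c)$ with $c>0$ and $\overline I/(T-1)<c<\underline I/T$. The code is deterministic and its rates tend to $R$. Thus $R\in\mathcal R^d_{\rm det}$.

2. *Stochastic encoders.* Some $R_t$ is positive, so (6) gives $\overline I<\underline I$. Take $R^*=(c,0,\dots,0)$ with $c>0$ and $\overline I<c<\underline I$. The code achieves $(1-\lambda)R$, so $R\in\mathcal R^d_{\rm sto}$. Applying this to $(\mathbf{UW},\mathbf{UV})$, with $\mathbf U$ made part of the encoder, gives $\mathcal R_2\subseteq\mathcal R^d_{\rm sto}$.

3. *Deterministic encoders, measure $I_n^t$.* Use the code of case 2, but regard $(K_0,K_1)$ as the first message. The encoder becomes deterministic, and its rates still tend to $R$ as $\lambda\to0$. Only the leakage of the first message changes, and it satisfies
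$$\tfrac1nI(K_0,K_1;Z^n)\le\tfrac1nI(K_1;Z^n)+\tfrac1n\log M_0\to\lambda c.$$
Remark 1 gives $R\in\mathcal R^I_{\rm det}$.

### B. Converse Part

By (11) and Remark 1, it suffices to consider an $I$-achievable tuple $R$. Fix a sequence of codes achieving it, and let $\gamma>0$.

Apply Lemma 1(a) to Bob's estimate of $K$, with $Q=P_{Y^n}$ and $\delta=2^{-n\gamma}$. This gives

$$\Pr\{\rho(K;Y^n)>2^{-n\gamma}N\}\ge1-\sum_t\varepsilon_n^t-2^{-n\gamma}\to1.\tag{14}$$

For Eve, $P_{Z^n|K_t}(Z^n|K_t)$ is an average of $L_t$ nonnegative terms, one of which is $P_{Z^n|K}(Z^n|K)$. Therefore

$$\rho(K;Z^n)\le L_t\,\rho(K_t;Z^n).\tag{15}$$

By (10), $\Pr\{\log\rho(K_t;Z^n)>n\gamma\}\to0$. Combining these facts with (5), we find that with probability tending to one,

$$\tfrac1n\log\rho(K;Y^n)\ge R_{\rm total}-2\gamma,\qquad\tfrac1n\log\rho(K;Z^n)\le R_{\rm total}-R_t+2\gamma.\tag{16}$$

If the encoder is deterministic, then $\rho(K;Y^n)=\rho(X^n;Y^n)$ and $\rho(K;Z^n)=\rho(X^n;Z^n)$. Since $\gamma$ is arbitrary, (16) shows that the distribution of the transmitted codeword satisfies (6). Hence $R\in\mathcal R_1$.

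If the encoder is stochastic, use $\log N=O(n)$ to choose a finite $\widetilde{\mathcal X}$ with $N\le|\widetilde{\mathcal X}|^n$ for all $n$. Identify the values of $K$ with distinct words of $\widetilde{\mathcal X}^n$. Let $U^n$ be the encoder, extended arbitrarily to the unused words. Then (16) gives (6) for $(\mathbf{UW},\mathbf{UV})$ with input $K$. Hence $R\in\mathcal R_2$.

This completes the proofs of Theorems 1 and 2. ∎

## V. STATIONARY MEMORYLESS WIRETAP CHANNELS

Now let both channels be stationary and memoryless, with finite alphabets. For an i.i.d. input, the law of large numbers identifies the spectral rates with the ordinary mutual information. Theorems 1 and 2 therefore give the following.

**Corollary 1** Let $\widetilde X\to X\to(Y,Z)$ be a Markov chain on finite alphabets, where $Y$ and $Z$ are the channel outputs for the input $X$. Suppose that

$$R_{\rm total}\le I(\widetilde X;Y),\qquad R_{\rm total}-R_t\ge I(\widetilde X;Z),\quad t=1,\dots,T.$$

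Then $R\in\mathcal R^d_{\rm sto}$. If $\widetilde X=X$, then $R\in\mathcal R^I_{\rm det}$. If moreover $(T-1)I(X;Y)>T\,I(X;Z)$, then $R\in\mathcal R^d_{\rm det}$.

For example, suppose that $X$ attains the capacity $C$ of the main channel and that $I(X;Z)<C$. Deterministic codes then achieve $(C/T,\dots,C/T)$ under both measures whenever $T>C/(C-I(X;Z))$.

**Remark 3** For i.i.d. inputs, the Chernoff bound makes the convergence in (4), and hence in (13), exponentially fast. By (9) and the argument of Remark 1, the statements about $d_n^t$ in Corollary 1 also hold for the unnormalized measure $I(K_t;Z^n)$.

Finally, we show that the exception in Theorem 1 cannot be deleted. The wiretap channel below has linearly independent rows, so it belongs to the full-rank class for which [5] asserts $\mathcal R^d_{\rm det}=\mathcal R_1$.

**Theorem 3** Let $T=2$, let $\mathbf W$ be the noiseless binary channel, and let $\mathbf V$ be the binary erasure channel with erasure probability $1/2$. Then $(1/2,1/2)\in\mathcal R_1\setminus\mathcal R^d_{\rm det}$.

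*Proof.* The uniform input has $\underline I=1$ and $\overline I=1/2$, so the pair lies in $\mathcal R_1$. Suppose that it lies in $\mathcal R^d_{\rm det}$. By Remark 1, some sequence of deterministic codes achieves it.

For $A\subseteq[n]=\{1,\dots,n\}$, let $X_A$ be the restriction of the transmitted codeword to $A$, and put $p_A=P_{X_A}(X_A)$. Eve observes $(S,X_S)$, where $S$ is a uniform random subset of $[n]$ independent of $K$. Thus $\rho(K;Z^n)=1/p_S$. By (15) and (8),

$$\Pr\{p_S<1/(2L_t)\}\le\Pr\{\rho(K_t;Z^n)>2\}\le d_n^t\to0.\tag{17}$$

Given a codeword shared by several message pairs, Bob errs with probability at least $1/2$. Hence $p_{[n]}=1/N$ with probability tending to one, and (5) gives $H(X^n)\ge n-o(n)$. Split the coordinates into triples, leaving at most two over. By subadditivity of entropy, some triple $D=D_n$ has $H(X_D)\to3$. The distribution of $X_D$ then tends to the uniform distribution on eight points, so $p_D\le1/5$ for large $n$.

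Let $A=S\cup D$ and $B=([n]\setminus S)\cup D$. Each is distributed as $S$ conditioned on $S\supseteq D$, an event of probability $1/8$. By (17), we have $p_A\ge1/(2L_1)$ and $p_B\ge1/(2L_2)$ except with probability at most $8(d_n^1+d_n^2)$. Since $L_1L_2=N$, with probability tending to one,

$$G\equiv\frac{p_A\,p_B}{p_D\,p_{[n]}}\ge\frac54.$$

On the other hand, $A\cup B=[n]$ and $A\cap B=D$, so

$$\mathrm E[G\mid S]\le\sum_{x:\,P_{X_D}(x_D)>0}\frac{P_{X_A}(x_A)P_{X_B}(x_B)}{P_{X_D}(x_D)}=1.$$

Markov's inequality gives $\Pr\{G\ge5/4\}\le4/5$, a contradiction. ∎
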